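# Infinite Sonar Sequences and Costas Permutations with Subquadratic Growth

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies frequency-hopping patterns of unlimited duration in which all displacement vectors are distinct. Greedy selection gives such a pattern with its $n$th frequency bounded by $O(n^2)$. For every $\epsilon>0$, we construct a Costas permutation $f$ of the positive integers for which both $f(n)$ and $f^{-1}(n)$ are $O(n^{\sqrt2+\epsilon})$. We also prove that the optimum growth exponent of an infinite sonar sequence is exactly $1/c^*-1$, where $c^*$ is the optimum density exponent of an infinite Sidon set. Thus Erdős's conjecture $c^*=\frac12$ is equivalent to the existence of sonar sequences of almost linear growth, and the exponent $\sqrt2$ cannot be lowered without improving Ruzsa's bound on $c^*$.

## I. INTRODUCTION

A frequency-hopping radar or sonar transmits one frequency in each time slot. To estimate range and velocity without ambiguity, every nonzero shift of the pattern in time and frequency should have at most one coincidence with the original [1]. When the duration of the transmission is not known in advance, we need a single infinite pattern, and every initial segment of it should occupy a small bandwidth.

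For a fixed duration, algebraic constructions are essentially optimum. Patterns with this property are called *sonar sequences*, and those which also use each frequency exactly once are called *Costas permutations* [2] [3]. Finite fields give sonar sequences of length $n$ with $(1+o(1))n$ frequencies, which is asymptotically the least possible [4]. However, these constructions depend on a field chosen according to $n$, and they give no way to extend a pattern indefinitely. Costas bijections of the rational and the real numbers are studied in [5]. For the positive integers, the best earlier bound known to us is the quadratic bound of the greedy algorithm.

The corresponding problem in one dimension is that of infinite Sidon sets [6]. The greedy Sidon set has at least of the order of $x^{1/3}$ elements up to $x$ [7], and a logarithmic factor was gained in [8]. Ruzsa [9] obtained $x^{\sqrt2-1+o(1)}$ elements by rearranging the digits of logarithms of primes, and Cilleruelo [10] gave an explicit construction based on discrete logarithms. To our knowledge this exponent has not been improved (see [11] for a recent account). Erdős conjectured that every exponent below $\frac12$ is achievable. Upper bounds for infinite Sidon sets in higher dimensions are given in [12] and reviewed in [13]. All these results concern the number of points of a set. A sonar sequence must also have a point in every column, and a Costas permutation must have exactly one in every row and every column.

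We show that these requirements can be met with the exponent $\sqrt2$. For sonar sequences, we prove the stronger statement that filling every column costs nothing in the exponent, whatever the true density of Sidon sets is.

Section II gives the definitions and a lower bound. Section III reviews the earlier constructions and their limitations. In Section IV, we convert an arbitrary Sidon set into a sonar sequence and match the lower bound. In Section V, we construct the Costas permutation. Two counting lemmas are proved in the appendices.

## II. PROBLEM MODEL AND THEORETICAL LIMITS

Let $\mathbb N=\{1,2,\dots\}$, and let $\log$ be the natural logarithm. A subset of an abelian group is a *Sidon set* if a relation $P_1+P_2=P_3+P_4$ among its elements implies $\{P_1,P_2\}=\{P_3,P_4\}$. A function $f:\mathbb N\to\mathbb N$ is an *infinite sonar sequence* if its graph is a Sidon set in $\mathbb Z^2$. Equivalently, the vectors $(n-m,\,f(n)-f(m))$, $n\ne m$, are distinct. If $f$ is also a bijection, it is an *infinite Costas permutation*.

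We consider three exponents:

1) $\lambda_S$ is the infimum of all $\lambda$ such that some infinite sonar sequence satisfies $f(n)=O(n^\lambda)$.
2) $\lambda_C$ is the infimum of all $\lambda$ such that some infinite Costas permutation satisfies $f(n)+f^{-1}(n)=O(n^\lambda)$.
3) $c^*$ is the supremum of all $c$ such that some Sidon set $A\subset\mathbb N$ satisfies $|A\cap[1,x]|\ge x^c$ for all large $x$.

The differences $f(n+1)-f(n)$ are distinct, hence $1\le\lambda_S\le\lambda_C$. By [9] and by counting differences,

$$\sqrt2-1\le c^*\le\tfrac12. \tag{1}$$

To pass from two dimensions to one, we interleave blocks of digits of increasing length, separated by zeros. This device is used in [9] for Sidon sets, and in [14] for analog coding.

**Lemma 1** *For every $\alpha>0$, there is an injective map $\Phi_\alpha$ from pairs of nonnegative integers to nonnegative integers such that:*

*i) $\Phi_\alpha(P_1)+\Phi_\alpha(P_2)=\Phi_\alpha(P_3)+\Phi_\alpha(P_4)$ implies $P_1+P_2=P_3+P_4$;*

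*ii) $\Phi_\alpha(x,y)\le N^{1+\alpha+o(1)}$ whenever $x\le N$ and $y\le N^\alpha$.*

*Proof:* Starting from the least significant bit, cut $x$ into blocks of lengths $1,2,3,\dots$ and $y$ into blocks of lengths $\lceil\alpha\rceil,\lceil2\alpha\rceil,\dots$. Write the blocks of $x$ and $y$ alternately, with a zero bit above each block. When two such numbers are added, no carry reaches the next block, which gives (i). Both $x$ and $y$ fit into $m$ blocks as soon as $m(m+1)/2>\log_2N$. The result then has at most $(1+\alpha)m(m+1)/2+3m$ bits, which gives (ii). ∎

**Theorem 1** *The growth exponents satisfy*

$$\lambda_C\ge\lambda_S\ge\frac1{c^*}-1. \tag{2}$$

*Proof:* Let $\lambda>\lambda_S$, and take a sonar sequence with $f(n)\le n^\lambda$ for large $n$. By Lemma 1, the numbers $1+\Phi_\lambda(n,f(n))$ form a Sidon set, and the first $N$ of them are at most $N^{1+\lambda+o(1)}$. Hence $c^*\ge1/(1+\lambda)$. ∎

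## III. GREEDY AND LOGARITHMIC CONSTRUCTIONS

### A. Greedy selection

Suppose that $n$ points in distinct rows and columns have been chosen, and that we add a point $P$ in a given empty column. We must avoid the occupied rows and the relations $P+P_3=P_1+P_2$ and $2P=P_1+P_2$. In the first relation, $P_1$ and $P_2$ determine the column of $P_3$, and hence $P_3$. So only $O(n^2)$ rows are excluded. Filling the first empty column and the first empty row alternately gives $\lambda_C\le2$.

### B. Logarithms of primes

In [10], a prime is encoded by its discrete logarithms modulo small primes. An additive relation then becomes a congruence between products of primes. By dividing the digits between two axes, we can obtain a planar Sidon set with about $N$ points in a rectangle of sides about $N$ and $N^{\sqrt2}$. However, almost all columns stay empty, so greedy completion has essentially the whole problem left to solve.

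We fill the columns by splitting the set into a small number of *classes* and translating each class separately. The following lemma is a version of the covering argument of Lorentz [15].

**Lemma 2** *Let $R$ and $B$ be sets of integers in $[0,U]$, with $U\ge1$ and $|B|\ge2|R|>0$. There are disjoint sets $B_1,\dots,B_g\subset B$ and integers $\gamma_1,\dots,\gamma_g$ such that the sets $B_\nu+\gamma_\nu$ partition $R$, and*

$$g\le1+\frac{6U\log(U+1)}{|B|}. \tag{3}$$

*Proof:* Let $R'$ be the part of $R$ which is not yet covered. At least $|B|/2$ elements of $B$ are unused. The differences between elements of $R'$ and unused elements take at most $3U$ values. So some value $\gamma$ occurs at least $|R'||B|/(6U)$ times, and the corresponding elements of $B$ form the next class. After $g$ steps, at most $(U+1)e^{-g|B|/(6U)}$ elements remain uncovered. ∎

Translation preserves the differences within a class, but can create relations between different classes. To prevent this, each class will carry a *tag*, taken from the greedy Sidon sequence [7]

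$$0=t_0<t_1<t_2<\cdots,\qquad t_\nu\le\nu^3. \tag{4}$$

Both of our schemes proceed in *levels* $j\ge j_0$, with parameters

$$k_j=(1+\delta)^j, \tag{5}$$

where $\delta>0$ is fixed. The terms $o(k_j)$ refer to $j\to\infty$ and are uniform in $j_0$, which is chosen sufficiently large. At level $j$ we apply Lemma 2 with $U=e^{k_j+o(k_j)}$, $|B|=e^{k_j-o(k_j)}$ and $R\subset[1,e^{k_{j-1}}]$. The number of classes is then $e^{o(k_j)}$.

## IV. SONAR SEQUENCES BASED ON ARBITRARY SIDON SETS

Fix $0<c<c^*$ and a Sidon set $A$ with $|A\cap[1,x]|\ge x^c$ for large $x$. We know nothing else about $A$, and its elements may be strongly clustered. For this reason, the division of the digits between the two axes is adapted to the densest clusters of $A$.

Cut the binary expansion of $a\ge0$ into blocks $a_1,a_2,\dots$, starting from the least significant bit, where $0\le a_i<2^i$. The first $m$ blocks contain $n_m=m(m+1)/2$ bits. A *cell of order $m$* is an interval $[z2^{n_m},(z+1)2^{n_m})$, where $z\ge0$ is an integer. Let $2^{\kappa(m)}$ be the largest number of elements of $A$ in such a cell. A cell of order $m$ consists of $2^m$ cells of order $m-1$. Hence $\kappa(0)=0$,

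$$0\le\kappa(m)-\kappa(m-1)\le m,\qquad\text{and}\qquad \kappa(m)\ge cn_m-1\ \text{ for large } m. \tag{6}$$

Put $s_i=\lceil\kappa(i)\rceil-\lceil\kappa(i-1)\rceil$, so that $0\le s_i\le i$. Split each block as

$$a_i=u_i+2^{s_i}v_i,\qquad0\le u_i<2^{s_i},\quad0\le v_i<2^{i-s_i}.$$

By Chebyshev's estimates, we can choose distinct primes $r_i$ with $2^{s_i+1}<r_i=O(i^32^{s_i})$. Given coefficients $\theta_{i,t}$ modulo $r_i$, define

$$X_i(a)=\Big(u_i+\sum_{t>i}\theta_{i,t}a_t\Big)\bmod r_i, \tag{7}$$

$$X(a)=\sum_iX_i(a)\prod_{i'<i}2r_{i'},\qquad Y(a)=\sum_iv_i\prod_{i'<i}2^{i'-s_{i'}+1}. \tag{8}$$

The sum in (7) involves only higher blocks. So, for $a<2^{n_m}$, all digits with $i>m$ vanish, and

$$X(a)\le2^{\kappa(m)+O(m\log m)},\qquad Y(a)\le2^{n_m-\kappa(m)+m}. \tag{9}$$

For each $m$, fix a cell which attains $\kappa(m)$. Let $C_m$ be the set of elements of $A$ in this cell, reduced modulo $2^{n_m}$.

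**Lemma 3** *The coefficients $\theta_{i,t}$ can be chosen such that:*

*i) if $X(a)+X(b)=X(a')+X(b')$ and $Y(a)+Y(b)=Y(a')+Y(b')$, then $a+b=a'+b'$;*

*ii) for all large $m$, $X$ takes at least $8^{-m}|C_m|$ values on $C_m$.*

*Proof:* See Appendix A. ∎

**Scheme I:** For level $j$, let $m_j$ be the least $m$ with $2^{\kappa(m)}\ge e^{k_j}$. By (6),

$$m_j=O(\sqrt{k_j}),\qquad2^{\kappa(m_j)}=e^{k_j+o(k_j)},\qquad2^{n_{m_j}}\le e^{k_j/c+o(k_j)}. \tag{10}$$

For an element $a$ of the chosen cell of order $m_j$, write $\bar a=a\bmod2^{n_{m_j}}$. Inside this cell, select a set $D_j\subset A$ of size $e^{k_j-o(k_j)}$ on which $X(\bar a)$ is injective and which is disjoint from the earlier sets $D_{j'}$. This is possible by Lemma 3, because the earlier sets contain only $e^{k_{j-1}+o(k_j)}$ elements in total.

Apply Lemma 2 to $B=\{X(\bar a):a\in D_j\}$, where $R$ is the set of integers in $(e^{k_{j-2}},e^{k_{j-1}}]$. At the first level, take the integers in $[1,e^{k_{j_0-1}}]$ instead. Number the classes of all levels consecutively as $\nu=1,2,\dots$. To an element $a$ of class $\nu$, assign the point

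$$\big(X(\bar a)+\gamma_\nu,\ Y(\bar a),\ t_\nu\big)\in\mathbb Z^3. \tag{11}$$

Every $n\in\mathbb N$ is the first coordinate of exactly one of these points. If that point is $(n,y,t)$, we set

$$f(n)=1+\Phi_\delta(y,t). \tag{12}$$

**Theorem 2** *Scheme I gives an infinite sonar sequence with $f(n)\le n^{(1+\delta)^3(1/c-1)+o(1)}$. Consequently,*

$$\lambda_S=\frac1{c^*}-1. \tag{13}$$

*Proof:* By Lemma 1, an additive relation in the graph of $f$ gives the same relation among four points (11). Let these points come from $a,b$ on one side and $a',b'$ on the other. The tags form a Sidon set. So, after reordering, $a$ and $a'$ are in the same class, and so are $b$ and $b'$.

The translations therefore cancel, and Lemma 3 gives $\bar a+\bar b=\bar a'+\bar b'$. Elements of one class lie in one cell, hence $a+b=a'+b'$. Since $A$ is a Sidon set and each of its elements is used at most once, the relation is trivial.

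For a point $(n,y,t)$ of level $j$, (9) and (10) give $y\le e^{(1/c-1)k_j+o(k_j)}$. There are $e^{o(k_j)}$ classes up to this level, so $t=e^{o(k_j)}$ by (4). Lemma 1 now gives

$$\log f(n)\le(1+\delta)(1/c-1)k_j+o(k_j).$$

For $j>j_0$ we have $k_j<(1+\delta)^2\log n$, which proves the bound. Letting $\delta\to0$ and $c\to c^*$, and using Theorem 1, we obtain (13). ∎

In particular, $\lambda_S\le\sqrt2$ by (1), and $\lambda_S=1$ if and only if $c^*=\frac12$.

## V. ACHIEVING THE EXPONENT $\sqrt2$ WITH A PERMUTATION

To fill the rows as well, we use tall and wide rectangles at alternate levels. This causes two difficulties. First, the differences in a tall rectangle must be distinct from those in a wide one. We ensure this by using the same discrete logarithms for both. Second, we cannot reserve digits for the tags as in (12). Every integer must now occur on both axes, so reserved digits would increase the number of classes, and hence the length of the tags. Instead, later levels reuse the positions of the earlier tags and carry a copy of what they have written there.

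For the axis $s\in\{1,2\}$ and the position $i\ge1$, let $q_{s,i}$ be the $(2i-2+s)$th odd prime. Define the weights

$$W_{s,1}=1,\qquad W_{s,i+1}=10q_{s,i}W_{s,i}.$$

The *height* of the position $(s,i)$ is $\log W_{s,i}$. Let $M_s(h)$ be the product of the primes $q_{s,i}$ over the positions of height at most $h$ on axis $s$. There are $o(h)$ such positions, and their primes are at most polynomial in $h$. Hence

$$\log M_s(h)=h+o(h). \tag{14}$$

A *word* is a point of $\mathbb Z^2$ whose coordinates are finite sums $\sum_iw_{s,i}W_{s,i}$, with digits $0\le w_{s,i}<q_{s,i}$. We omit $s$ when the axis is clear.

**Lemma 4** *Let $e_i$ be integers with $|e_i|<2q_i$, finitely many of them nonzero. Suppose that $a<b$, $|E|\le W_a/2$ and*

$$\sum_ie_iW_i\equiv E\pmod{W_b}.$$

*Then $e_i=0$ for $a\le i<b$.*

*Proof:* For every $t$, we have $|\sum_{i<t}e_iW_i|\le\sum_{i<t}W_{i+1}/5<W_t/4$. Thus $\sum_{i<b}e_iW_i-E$ is a multiple of $W_b$ of absolute value less than $W_b$, and it vanishes. If the last nonzero $e_t$ with $t<b$ had $t\ge a$, its absolute value would exceed $W_t-W_t/4-W_t/2>0$. ∎

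Fix $\lambda>\sqrt2$ and $0<\eta<\lambda-2/\lambda$. The *short axis* of level $j$ is axis 1 for odd $j$ and axis 2 for even $j$. The other axis is its *long axis*. We use two sets of positions:

1) $I_j$ consists of the positions of height at most $k_j$ on the short axis, and of height at most $\lambda k_j$ on the long axis.
2) $Z_j$ consists of the positions on the long axis with height in $(\lambda k_j,(\lambda+\eta)k_j]$.

Let

$$N_j=\min\{M_1(k_j),M_2(k_j)\}=e^{k_j+o(k_j)},$$

and let $\mathcal P_j$ be the set of primes in $(N_j/2,N_j)$. Then $|\mathcal P_j|=e^{k_j-o(k_j)}$. For large $j$, we have $N_{j-1}<N_j/4$, and the primes in $\mathcal P_j$ exceed every $q_{s,i}$ with $(s,i)\in I_j$.

Fix a primitive root modulo each $q_{s,i}$. For $p\in\mathcal P_j$, define the word $w(p)$ as follows. Its digit at $(s,i)\in I_j$ is the discrete logarithm of $p$ modulo $q_{s,i}$, taken in $[0,q_{s,i}-1)$. Its other digits are zero. Either coordinate of $w(p)$ determines $p$ modulo a number which is at least $N_j$, and so determines $p$.

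We call two levels $m<l$ *distant* if $k_l>\lambda k_m$. In this case $I_m\subset I_l$, and we put

$$M=\prod_{(s,i)\in I_m}q_{s,i},\qquad Q=\prod_{(s,i)\in I_l\setminus(I_m\cup Z_m)}q_{s,i}. \tag{15}$$

A prime $p\in\mathcal P_l$ is *bad* if, for some distant $m<l$, there are $p'\in\mathcal P_l$ and $r,r'\in\mathcal P_m$ such that

$$p\ne p',\qquad r\ne r',\qquad pr\equiv p'r'\pmod M,\qquad p\equiv p'\pmod Q. \tag{16}$$

**Lemma 5** *The number of bad primes in $\mathcal P_l$ is $o(|\mathcal P_l|)$.*

*Proof:* See Appendix B. ∎

**Scheme II:** Discard the bad primes, and process the levels in increasing order. Level $j$ has three steps.

*1) Translation.* Let $R$ be the set of integers in $[1,e^{k_{j-1}}]$ which do not yet occur as a coordinate on the short axis. Let $B$ be the set of short coordinates of the remaining words $w(p)$, $p\in\mathcal P_j$. Lemma 2 gives classes $\nu=1,\dots,g_j$ with translations $\gamma_\nu$, where $g_j=e^{o(k_j)}$. Primes which belong to no class are discarded.

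*2) Tagging.* Let $a_j$ be the first position on the long axis with height greater than $\lambda k_j$. Let $b_j>a_j$ be the least index such that

$$T_j=\prod_{a_j\le i<b_j}q_i>g_j^3.$$

We call $[a_j,b_j)$ the *tag block* of level $j$. Write $t_\nu$ in the mixed radix $q_{a_j},\dots,q_{b_j-1}$, with digits $t_{\nu,i}$, and put $\tau_\nu=\sum_{a_j\le i<b_j}t_{\nu,i}W_i$. Since $10q_i\le q_i^4$, we have

$$T_j=e^{o(k_j)},\qquad W_{b_j}=e^{\lambda k_j+o(k_j)}.$$

*3) Copying.* Consider the digits of $w(p)$ in the tag blocks of all earlier levels, on both axes. By (5), the number of possible lists of these digits is

$$\prod_{j_0\le m<j}T_m=e^{o(k_j)}.$$

Number the lists consecutively from zero, and let $\rho(p)$ be the number of the list of $w(p)$.

To a prime $p$ of class $\nu$, we assign the point

$$P(p)=w(p)+\gamma_\nu\mathbf e_j+\big(\tau_\nu+\rho(p)W_{b_j}\big)\mathbf e'_j, \tag{17}$$

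where $\mathbf e_j$ and $\mathbf e'_j$ are the unit vectors of the short and the long axis. Here and below, $W_{a_j}$ and $W_{b_j}$ are weights on the long axis of level $j$.

The long coordinate of (17) lies between $e^{\lambda k_j}$ and $e^{\lambda k_j+o(k_j)}$. Thus, if $j_0$ is large,

$$\text{all coordinates of points of levels below } j \text{ are at most } W_{a_j}/10. \tag{18}$$

**Theorem 3** *The points of Scheme II form the graph of an infinite Costas permutation. For every $\epsilon>0$, the parameters can be chosen such that*

$$f(n)\le n^{\sqrt2+\epsilon}\qquad\text{and}\qquad f^{-1}(n)\le n^{\sqrt2+\epsilon} \tag{19}$$

*for all sufficiently large $n$.*

*Proof:* First, we check that the points form a permutation. The short coordinates at level $j$ are exactly the missing integers up to $e^{k_{j-1}}$. The long coordinates are new, by (18). They are also distinct, because their residues modulo $W_{a_j}$ determine the primes. Since the axes alternate, every positive integer occurs exactly once on each axis.

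For $j\ge j_0+2$, level $j-2$ has the same short axis as level $j$, and fills it up to $e^{k_{j-3}}$. So both coordinates of a point of level $j$ lie between $e^{k_{j-3}}$ and $e^{(\lambda+\eta)k_j}$. This gives (19) whenever

$$(\lambda+\eta)(1+\delta)^3\le\sqrt2+\epsilon.$$

It remains to prove the Sidon property. Suppose that

$$P_1+P_2=P_3+P_4, \tag{20}$$

where $P_i=P(p_i)$, and write $w_i=w(p_i)$. Let $l$ be the highest of the four levels.

Reduce (20) modulo $W_{b_l}$ on the long axis of level $l$. A point of level $l$ contributes the digits of its word and of its tag, which occupy disjoint positions. The other points contribute at most $W_{a_l}/2$ in total, by (18). By Lemma 4, the tag digits cancel. Hence the tags satisfy the relation (20), if we give the tag $t_0=0$ to the points of lower levels. By (4), after reordering, $P_1$ and $P_3$ belong to one class of level $l$. Moreover, either $P_2$ and $P_4$ also belong to one class of level $l$, or both have lower levels.

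In the second case, the long coordinate of $P_1-P_3$ has absolute value at most $W_{a_l}/10$. It equals $(\rho(p_1)-\rho(p_3))W_{b_l}$ plus a number of absolute value less than $W_{a_l}$. Hence $\rho(p_1)=\rho(p_3)$. It follows that $P_1-P_3=w_1-w_3$, and that $w_1$ and $w_3$ agree on every earlier tag block.

Still in the second case, let $m$ be the higher of the levels of $P_2$ and $P_4$. Reduce (20) modulo $W_{b_m}$ on the long axis of level $m$. The digits of $w_1-w_3$ vanish on the tag block of level $m$. So Lemma 4 and (18) show that $P_2$ and $P_4$ have the same tag at level $m$, where a lower point again has the tag zero. One of these tags is nonzero, so both points belong to one class of level $m$.

Thus, in both cases, $P_1,P_3$ belong to one class of level $l$, and $P_2,P_4$ belong to one class of some level $m\le l$. All translations and tags cancel in (20), and we are left with

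$$w_1+w_2-w_3-w_4=zW_{b_m}\mathbf e'_m,\qquad z\in\mathbb Z,\quad|z|\le e^{o(k_m)}. \tag{21}$$

We apply Lemma 4 to (21) three times:

1) On the short axis of level $m$, the right side is zero, so all digits cancel.
2) On the long axis, it is divisible by $W_{b_m}$, so the digits below $b_m$ cancel.
3) On the long axis, its absolute value is less than $e^{(\lambda+\eta)k_m}/2$, so the digits of height greater than $(\lambda+\eta)k_m$ cancel.

Hence the digits cancel at every position outside $Z_m$. By the definition of the words,

$$p_1p_2\equiv p_3p_4\pmod{q_{s,i}}\qquad\text{for }(s,i)\in I_m\cap I_l, \tag{22}$$

$$p_1\equiv p_3\pmod{q_{s,i}}\qquad\text{for }(s,i)\in I_l\setminus(I_m\cup Z_m). \tag{23}$$

Case 1) $k_l\le\lambda k_m$:

The set $I_l$ contains all positions of height at most $k_l$ on both axes. Therefore, $I_m\cap I_l$ contains the positions of height at most $k_m$ on the short axis of level $m$, and those of height at most $k_l$ on its long axis. This holds whether or not the two levels have the same orientation. So the product of the moduli in (22) is at least $N_mN_l$, which exceeds both $p_1p_2$ and $p_3p_4$. Hence $p_1p_2=p_3p_4$, and $\{p_1,p_2\}=\{p_3,p_4\}$.

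Case 2) $k_l>\lambda k_m$:

The levels are distant, and (22) and (23) give the congruences in (16). Since $p_1$ is not bad, we have $p_1=p_3$ or $p_2=p_4$.

Each prime gives at most one point. So the relation (20) is trivial in both cases. ∎

## VI. CONCLUSIONS

Two schemes for hopping patterns of unlimited duration have been presented. Together with the lower bound, they give

$$\frac1{c^*}-1=\lambda_S\le\lambda_C\le\sqrt2,$$

compared with the greedy exponent 2. Scheme I shows that, at the level of exponents, the growth problem for sonar sequences is the same as the density problem for infinite Sidon sets. Scheme II reaches the exponent which corresponds to Ruzsa's bound, and uses every time slot and every frequency exactly once. These results do not determine the numerical value of $c^*$ or improve (1). If $c^*>\sqrt2-1$, we do not know whether $\lambda_C=\lambda_S$.

## APPENDIX A: PROOF OF LEMMA 3

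Part (i) holds for all coefficients. For any digit, let $\Delta$ denote its sum over $a,b$ minus its sum over $a',b'$. The radices in (8) are twice the ranges of the digits, so there are no carries. Hence $\Delta X_i=\Delta v_i=0$ for all $i$.

We prove $\Delta a_i=0$ by downward induction, starting above the highest nonzero block. If $\Delta a_t=0$ for all $t>i$, then (7) gives $\Delta u_i\equiv0\pmod{r_i}$. Since $|\Delta u_i|<2^{s_i+1}<r_i$, we get $\Delta u_i=0$, and so $\Delta a_i=0$. This proves $a+b=a'+b'$.

For (ii), we use random linear hashing [16]. Choose the $\theta_{i,t}$ independently and uniformly modulo $r_i$. Let $a\ne b$ be in $C_m$, and let $t$ be the highest block in which they differ. For every $i<t$ such that $r_i$ does not divide $a_t-b_t$, the event $X_i(a)=X_i(b)$ has probability $1/r_i$. These events are independent.

The primes $r_i$ are distinct, so the product of those which divide $a_t-b_t$ is less than $2^t$. Using (6),

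$$\Pr\{X(a)=X(b)\}\le2^t\prod_{i<t}r_i^{-1}\le2^{t-\kappa(t-1)}\le4^t2^{-\kappa(t)}. \tag{24}$$

For given $a$ and $t$, all such $b$ come from one cell of order $t$, so there are at most $2^{\kappa(t)}$ of them. Let $H_m$ be the number of ordered pairs $(a,b)\in C_m^2$ with $X(a)=X(b)$. Then

$$\mathrm E\{H_m\}\le|C_m|\Big(1+\sum_{t=1}^m4^t\Big)\le2\cdot4^m|C_m|.$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely $H_m\le8^m|C_m|$ for all large $m$. By the Cauchy–Schwarz inequality, $X$ takes at least $|C_m|^2/H_m\ge8^{-m}|C_m|$ values on $C_m$.

## APPENDIX B: PROOF OF LEMMA 5

We follow the deletion argument of [10]. Fix distant levels $m<l$, and suppose that (16) holds. Then

$$p(r-r')=(pr-p'r')-(p-p')r'=Mu-Qv \tag{25}$$

for integers $u,v$ with $|u|<N_lN_m/M$ and $|v|<N_lN_m/Q$. Here $v\ne0$, because $p\ne p'$. Also $u\ne0$, because $p$ is different from both $p'$ and $r'$. So there are at most $4N_l^2N_m^2/(MQ)$ possible pairs $(u,v)$.

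The integer (25) is nonzero, and its absolute value is less than $N_lN_m<(N_l/2)^2$. Hence it is divisible by at most one prime of $\mathcal P_l$, and $(u,v)$ determines $p$.

By (14) and (15),

$$MQ\ge e^{(1+\lambda-\eta)k_l-o(k_l)},\qquad N_m\le e^{k_l/\lambda+o(k_l)}.$$

There are $O(\log k_l)$ choices of $m$. Therefore, the number of bad primes in $\mathcal P_l$ is at most

$$\exp\Big(\Big(1+\frac2\lambda+\eta-\lambda\Big)k_l+o(k_l)\Big).$$

Since $\eta<\lambda-2/\lambda$ and $|\mathcal P_l|=e^{k_l-o(k_l)}$, this is $o(|\mathcal P_l|)$.
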